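\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\Sfrak{\mathfrak{S}}

\begin{document}

\title{Roots of descent polynomials and summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds on the roots of descent polynomials conjectured by Diaz-Lopez et al.\ and established by Bencs and by Jiradilok and McConville. It uses two elementary counts and one summation by parts, which is carried out over the last run of consecutive descents.
\end{abstract}

\maketitle

\section{Introduction}

The Enestr\"om--Kakeya theorem states that a polynomial with positive, weakly increasing coefficients has all its roots in the closed unit disk; see \cite[Chapter 8]{RS}. One proves it by summing by parts and applying the triangle inequality. In this note, we show that the same two steps locate the roots of descent polynomials, once the coefficients are suitably normalized.

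Write $[n]=\{1,\ldots,n\}$, and let $\Sfrak_n$ denote the symmetric group. A \emph{descent} of $\pi=\pi_1\cdots\pi_n\in\Sfrak_n$ is an index $i$ with $\pi_i>\pi_{i+1}$. Fix a finite set $I$ of positive integers, and put $m=\max(I\cup\{0\})$. For $n>m$, let $d_I(n)$ count the permutations in $\Sfrak_n$ whose set of descents is $I$. MacMahon \cite{Mac} showed that this count is a polynomial in $n$, now called the \emph{descent polynomial}. The following statement was conjectured by Diaz-Lopez, Harris, Insko, Omar, and Sagan \cite[Conjecture 4.3]{DHIOS}.

\begin{theorem}[\cite{Ben}, \cite{JM}]\label{thm:main}
Every complex root $z_0$ of $d_I(z)$ satisfies
\begin{enumerate}
\item\label{main1} $|z_0|\le m$, and
\item\label{main2} $\Re(z_0)\ge -1$.
\end{enumerate}
\end{theorem}

Our contribution is a short, self-contained proof. As in \cite{JM}, we obtain part (\ref{main2}) in the stronger form $|z_0-(m-1)|\le m$. To do so, we expand $d_I(z)$ in the basis $\binom zk$ and single out the terms coming from the last run $\ell+1,\ldots,m$ of consecutive elements of $I$. After the factor $\binom z\ell$ is removed, the coefficients of these terms increase in absolute value. Summation by parts then gives a lower bound, the ``Last Run Inequality,'' which shows that these terms outweigh all the others.

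Two earlier proofs are known to us. Jiradilok and McConville \cite{JM} use Naruse's hook-length formula, their Slice and Push Inequality for hook lengths, and two appendices of analytic estimates. The proof of Bencs \cite{Ben} is closer to ours. For part (\ref{main1}), he expands $d_I(z)$ in the basis $\binom{z-m+k}{k}$ and determines the signs of the coefficients from a theorem of Stanley on linear extensions. For part (\ref{main2}), he proves $|z_0-m|\le m+1$ by different estimates according to whether the last run is a single element, short, or long. These estimates cover all $m>10$, and the remaining sets are treated separately.

Several of our ingredients come from this earlier work. The recurrence (\ref{eq:rec}) is from \cite{DHIOS}. Formula (\ref{eq:ratio}) is Bencs's expansion with its coefficients counted directly, so our proof of part (\ref{main1}) is his, with Stanley's theorem removed. The ideas of isolating the last run and of passing to the complementary descent set also appear in \cite[Section 5]{Ben}. The new step is the normalization (\ref{eq:beta}). It lets one estimate serve for all $m$ and all runs of length at least two, while runs of length one are immediate.

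Section~\ref{sec:formulas} derives the formulas we need, Section~\ref{sec:run} proves the Last Run Inequality, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Formulas for the descent polynomial}\label{sec:formulas}

Since $d_\emptyset(z)=1$ has no roots, we assume from now on that $I\ne\emptyset$. For $k\ge0$, let $A_k$ be the set of permutations in $\Sfrak_k$ with descent set $I\cap[k-1]$, and let $b_k=\#A_k$. Here $A_0$ consists of the empty permutation. Appending a new smallest entry (if $k\in I$) or a new largest entry (if $k\notin I$) embeds $A_k$ in $A_{k+1}$. Hence
\begin{equation}\label{eq:mono}
1=b_0\le b_1\le b_2\le\cdots.
\end{equation}

\begin{lemma}\label{lem:count}
We have
\begin{equation}\label{eq:rec}
d_I(z)=b_m\binom zm-d_{I\setminus\{m\}}(z)
\end{equation}
and, for $z\notin\{0,1,\ldots,m-1\}$,
\begin{equation}\label{eq:ratio}
\frac{d_I(z)}{\binom zm}=\sum_{\sigma\in A_m}\left(1-\prod_{i=0}^{\sigma_m-1}\frac{m-i}{z-i}\right).
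\end{equation}
\end{lemma}

\begin{proof}
Let $n>m$. To specify $\pi\in\Sfrak_n$ with descent set $I$ or $I\setminus\{m\}$, choose the set $S=\{\pi_1,\ldots,\pi_m\}$ and the relative order $\sigma\in A_m$ of these entries; the other entries must follow in increasing order. This gives (\ref{eq:rec}).

The entry $\pi_m$ is the $\sigma_m$-th smallest element of $S$, and $\pi_{m+1}$ is the smallest element of $[n]\setminus S$. So $\pi_m<\pi_{m+1}$ exactly when $[\sigma_m]\subseteq S$. Therefore
\[
d_I(n)=\sum_{\sigma\in A_m}\left(\binom nm-\binom{n-\sigma_m}{m-\sigma_m}\right).
\]
This is an identity of polynomials, and dividing by $\binom nm$ gives (\ref{eq:ratio}).
\end{proof}

For real $z>m$, each product in (\ref{eq:ratio}) is less than $1$ and decreases with $z$. This has the following consequence.

\begin{corollary}\label{cor:incr}
For any nonempty $I$, the ratio $d_I(n)/\binom nm$ is positive and increasing for $n>m$.
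\end{corollary}

Since $b_k$ depends only on $I\cap[k-1]$, we may iterate (\ref{eq:rec}) to obtain
\begin{equation}\label{eq:expand}
d_I(z)=\sum_{k\in I\cup\{0\}}(-1)^{\#\{i\in I\,:\,i>k\}}\,b_k\binom zk.
\end{equation}

\section{The Last Run Inequality}\label{sec:run}

In this section, we assume that $I\neq[m]$. Let $\ell\ge1$ be the largest element of $[m]\setminus I$, and put $t=m-\ell\ge 1$. Then $I\cup\{0\}$ is the disjoint union of the \emph{last run} $\{\ell+1,\ldots,\ell+t\}$ and a set $J\subseteq\{0,\ldots,\ell-1\}$ containing $0$. Define
\begin{equation}\label{eq:beta}
\beta_j=\frac{b_{\ell+j}}{\binom{\ell+j}{\ell}}\quad(1\le j\le t),
\qquad
R(z)=\sum_{j=1}^t(-1)^j\beta_j\binom{z-\ell}{j}.
\end{equation}
Because $\binom{\ell+j}{\ell}\binom{z}{\ell+j}=\binom z\ell\binom{z-\ell}{j}$, the expansion (\ref{eq:expand}) becomes
\begin{equation}\label{eq:split}
d_I(z)=(-1)^t\binom z\ell R(z)+\sum_{k\in J}\pm\, b_k\binom zk.
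\end{equation}

\begin{lemma}\label{lem:coeff}
We have $0<\beta_1\le\cdots\le\beta_t$ and $\sum_{k\in J}b_k\le b_{\ell+1}$.
\end{lemma}

\begin{proof}
Let $K=[\ell]\setminus I$, so that $\max K=\ell$. For $1\le j\le t$, the set $K$ is the complement of $I\cap[\ell+j-1]$ in $[\ell+j-1]$. Reversing the order of the values of a permutation complements its descent set, so $b_{\ell+j}=d_K(\ell+j)$. The first claim is now Corollary~\ref{cor:incr} applied to $K$.

Let $h=\max J$. Then $h<\ell$ and $h+1\notin I$. We obtain $(h+1)b_h$ distinct elements of $A_{h+2}$ by placing $1$ in position $h+1$, any other value in position $h+2$, and the remaining values in the first $h$ positions in a relative order from $A_h$. With (\ref{eq:mono}), this gives
\[
\sum_{k\in J}b_k\le(h+1)b_h\le b_{h+2}\le b_{\ell+1}.\qedhere
\]
\end{proof}

\begin{lemma}[Last Run Inequality]\label{lem:run}
If $|z-(m-1)|>m$, then $|R(z)|>b_{\ell+1}$.
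\end{lemma}

\begin{proof}
The triangle inequality gives
\begin{equation}\label{eq:dist}
|z-k|>k+1\quad(0\le k\le m-1),\qquad |z-m|>m-1\ge t.
\end{equation}
Note that $b_{\ell+1}=(\ell+1)\beta_1$. If $t=1$, then $|R(z)|=\beta_1|z-\ell|>b_{\ell+1}$, as required.

Let $t\ge2$. For $0\le j\le t$, put
\[
v_j=(-1)^j\binom{z-\ell-1}{j}=\prod_{i=1}^j\frac{\ell+i-z}{i}.
\]
By (\ref{eq:dist}), we have $1=|v_0|\le|v_1|\le\cdots\le|v_t|$ and $|v_1|>\ell+2$. Pascal's rule gives $v_j-v_{j-1}=(-1)^j\binom{z-\ell}{j}$. Setting $\beta_0=0$ and summing by parts, we get
\[
R(z)=\sum_{j=1}^t\beta_j(v_j-v_{j-1})=\beta_tv_t-\sum_{j=1}^t(\beta_j-\beta_{j-1})v_{j-1}.
\]
The differences $\beta_j-\beta_{j-1}$ are nonnegative by Lemma~\ref{lem:coeff}. Hence
\begin{align*}
|R(z)|&\ge\beta_t|v_t|-\sum_{j=1}^t(\beta_j-\beta_{j-1})|v_{j-1}|
=\sum_{j=1}^t\beta_j\bigl(|v_j|-|v_{j-1}|\bigr)\\
&\ge\beta_1\bigl(|v_1|-1\bigr)>(\ell+1)\beta_1=b_{\ell+1}.\qedhere
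\end{align*}
\end{proof}

\begin{example}
Take $I=\{2,4,5\}$, so that $\ell=3$, $t=2$, and $J=\{0,2\}$. Here $(b_0,b_2,b_4,b_5)=(1,1,5,16)$ and $(\beta_1,\beta_2)=(\frac54,\frac85)$. Equation (\ref{eq:split}) reads
\[
d_I(z)=\binom z3\left[\frac85\binom{z-3}{2}-\frac54\binom{z-3}{1}\right]+\binom z2-1.
\]
For $|z-4|>5$, the bracket has modulus greater than $5$, while the last two terms contribute at most $2\left|\binom z3\right|$.
\end{example}

\section{Proof of the bounds of Diaz-Lopez, Harris, Insko, Omar, and Sagan}\label{sec:proof}

The disk $|z-(m-1)|\le m$ lies in the half-plane $\Re(z)\ge-1$, so the next two theorems together give Theorem~\ref{thm:main}.

\begin{theorem}
If $|z|>m$, then $d_I(z)\neq0$.
\end{theorem}

\begin{proof}
We have $|z-i|>m-i$ for $0\le i<m$, so every product in (\ref{eq:ratio}) has modulus less than $1$. Thus every summand has positive real part, and the sum is nonempty by (\ref{eq:mono}).
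\end{proof}

\begin{theorem}
If $|z-(m-1)|>m$, then $d_I(z)\neq0$.
\end{theorem}

\begin{proof}
If $I=[m]$, a permutation with descent set $I$ has $\pi_{m+1}=1$ and is determined by the set of its first $m$ entries. So $d_I(z)=\binom{z-1}{m}$, whose roots $1,\ldots,m$ lie in the disk $|z-(m-1)|\le m$.

Otherwise, we use the notation of Section~\ref{sec:run}. Since $\binom z{k+1}=\frac{z-k}{k+1}\binom zk$, the inequalities (\ref{eq:dist}) give $1\le\left|\binom zk\right|\le\left|\binom z\ell\right|$ for $0\le k\le\ell$. By (\ref{eq:split}) and Lemmas~\ref{lem:coeff} and~\ref{lem:run},
\[
|d_I(z)|\ge\left|\binom z\ell\right|\Bigl(|R(z)|-\sum_{k\in J}b_k\Bigr)>0.\qedhere
\]
\end{proof}

\end{document}
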